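\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\fa{\mathfrak a}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fm{\mathfrak m}
\newcommand\fq{\mathfrak q}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\fz{\mathfrak z}
\newcommand\F{\mathbb F_2}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\pr{\operatorname{pr}}
\newcommand\rank{\operatorname{rank}}
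\newcommand\eps{\varepsilon}

\title{Moment Maps and Topological Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group with an involution act on a symplectic manifold with proper moment map. O'Shea and Sjamaar computed the moment image of the fixed-point set of a compatible antisymplectic involution. We show that their theorem holds for every compatible involution, antisymplectic or not, differentiable or not, and for each component of the fixed-point set. The resulting polytope is both a slice and an orthogonal projection of the Kirwan polytope. A local version holds without properness. For a torus acting on a compact manifold the involution need not even preserve the moment map: it is enough that it invert the action and reverse the cohomology class of the symplectic form. The proofs rest on Smith theory.
\end{abstract}

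\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to remove from the real convexity theorem the assumptions that the involution be antisymplectic and smooth, and at the same time to strengthen its conclusion.

Let $U$ be a compact connected Lie group with an involution $\sigma$, and let $M$ be a connected Hamiltonian $U$-manifold with proper moment map $\Phi$. For $X\subseteq M$ write $\Delta(X)$ for the part of $\Phi(X)$ in the Weyl chamber. Suppose that $\tau$ is an antisymplectic involution of $M$ which has a fixed point and is compatible with $\sigma$ and $\Phi$. O'Shea and Sjamaar \cite[Theorem 3.1]{OS} proved that $\Delta(M^\tau)$ is the intersection of $\Delta(M)$ with the Cartan subspace $\fa$ of the symmetric pair. The case of a torus, with $\sigma$ the inversion, is due to Duistermaat \cite{Du}.

The involutions that arise from Kostant's nonlinear convexity theorem are not always antisymplectic. This led Kr\"otz and Otto \cite{KO} to extend Duistermaat's theorem to smooth involutions with Lagrangian fixed-point set, and Otto \cite{Ot} later removed the Lagrangian condition. Both papers treat tori only, and both require that $\tau$ be smooth and preserve $\Phi$. The later work on nonabelian groups keeps more structure. Paradan \cite{Pa} showed that in the K\"ahler case all components of $M^\tau$ have the same polytope, and he described its facets. Heinzner and Sch\"utzdeller \cite{HS} proved convexity for invariant irreducible semialgebraic subsets of projective space.

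We prove the theorem of O'Shea and Sjamaar for an arbitrary pair $(U,\sigma)$ and an arbitrary compatible \emph{homeomorphism} $\tau$ with $\tau^2=\mathrm{id}$. For every component $L$ of $M^\tau$ we obtain
$$
\Delta(L)=\Delta(M)\cap\fa=\pi\bigl(\Delta(M)\bigr),
$$
where $\pi$ is the orthogonal projection onto $\fa$. Thus a single fixed point forces $\Delta(M)$ to contain its own projection. We have not seen the second equality stated, even for antisymplectic involutions. In the K\"ahler case it can be extracted from Paradan's observation that the point of $\Delta(M)$ nearest the origin lies in $\fa$, and it has an algebraic counterpart in the results of Knop and Kr\"otz on semi-invariants \cite[\S3]{KK}.

In Duistermaat's setting we go further and drop the invariance of $\Phi$. If $M$ is compact, every continuous involution that inverts the torus action and reverses the class $[\omega]$ satisfies $\Phi(L)=\Phi(M)$.

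A continuous involution has no normal form and commutes with no evident gradient flow, so the methods of the papers just cited are not available. We follow Kirwan \cite{Ki1,Ki2} in minimizing the distance from $\Phi$ to a coadjoint orbit. The main step is that a local minimum on $M^\tau$ is a local minimum on $M$. Otherwise one could produce a free action of $\Z/2$ on a germ of a half-space, or of $(\Z/2)^2$ on a germ with the cohomology of a sphere, and a local form of Smith's theorem \cite{Sm} rules out both. The sharper result for tori needs a global argument. It combines Duistermaat's tower of $2$-torsion subgroups with an equivariant splitting of the cochain complex of $M$ and the exact sequence of Atiyah \cite{At1} and Bredon \cite{Br}.

Section \ref{s;elementary} fixes the setting and Section \ref{s;main} states the results. Section \ref{s;normal} draws two consequences from the normal form of a moment map, and Section \ref{s;proof} proves the main theorem. Tori are treated in Section \ref{s;abelian}. Section \ref{s;applications} gives applications and an open problem. The Smith theory we use is collected in Appendix \ref{s;smith}.

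\section{Elementary properties and examples}\label{s;elementary}

Let $U$ be a compact connected Lie group with an involutive automorphism $\sigma$. Let $K$ be the identity component of $U^\sigma$ and let $\fu=\fk\oplus\fq$ be the eigenspace decomposition of $\sigma$. We identify $\fu^*$ with $\fu$ by an inner product invariant under $U$ and $\sigma$. Let $(M,\omega)$ be a Hamiltonian $U$-manifold with equivariant moment map $\Phi\colon M\to\fu$.

\begin{definition}
A \emph{compatible involution} of $M$ is a continuous map $\tau\colon M\to M$ such that $\tau^2=\mathrm{id}$ and, for all $u\in U$ and $m\in M$,
\begin{align}
\tau(um)&=\sigma(u)\tau(m),\label{e;action}\\
\Phi(\tau(m))&=-\sigma(\Phi(m)).\label{e;moment}
\end{align}
\end{definition}

Choose a maximal abelian subspace $\fa$ of $\fq$ and a Cartan subalgebra $\ft\supseteq\fa$, and put $A=\exp\fa$ and $T=\exp\ft$. Order the roots so that a root which does not vanish on $\fa$ is positive exactly when its restriction is a positive restricted root. Let $\ft_+$ be the closed Weyl chamber and $\fa_+=\ft_+\cap\fa$. Then $\ft$ is $\sigma$-stable and $\fq=K\fa_+$; see \cite[Appendix B]{OS}. The orthogonal projection $\pi\colon\ft\to\fa$ equals $\frac12(1-\sigma)$.

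For $X\subseteq M$ put $\Delta(X)=\Phi(X)\cap\ft_+$. Let $\Phi_+(m)$ be the point in which the orbit $U\Phi(m)$ meets $\ft_+$. The distance between two adjoint orbits is attained in $\ft_+$, so for $\lambda\in\ft_+$ we may put
$$
d_\lambda(m)=|\Phi_+(m)-\lambda|=\operatorname{dist}(\Phi(m),U\lambda).
$$

\begin{lemma}\label{l;elementary}
Let $\tau$ be a compatible involution.
\begin{enumerate}
\item $\pi(\ft_+)=\fa_+$.
\item The function $d_\lambda$ is $\tau$-invariant for $\lambda\in\fa_+$.
\item If $y\in M^\tau$, then $\Phi_+(y)\in\fa_+$ and $\Phi(y)\in K\Phi_+(y)$. If $L$ is a union of components of $M^\tau$, then $\Delta(L)=\Phi_+(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\in\ft_+$ and let $\alpha$ be a positive root which does not vanish on $\fa$. The root $-\sigma\alpha$ has the same restriction to $\fa$, so it is positive, and $\alpha(\pi\nu)=\frac12(\alpha-\sigma\alpha)(\nu)\ge0$. The other positive roots vanish on $\pi\nu$. This gives (1). Part (2) holds because the isometry $-\sigma$ preserves $U\lambda$. For (3), note that $\Phi(y)\in\fq=K\fa_+$ by \eqref{e;moment}, and that the connected group $K$ preserves each component of $M^\tau$ by \eqref{e;action}.
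\end{proof}

\begin{example}
The involutions of \cite{OS} are compatible. So are their conjugates under equivariant homeomorphisms that preserve $\Phi$. If $N$ is a symplectic manifold with trivial action and $\tau'$ is any continuous involution of $N$, then $\tau\times\tau'$ is compatible on $M\times N$. The fixed-point set of $\tau'$ need not have half the dimension of $N$, and it need not be a manifold \cite{Bi}.
\end{example}

\begin{example}\label{x;sphere}
Let the circle rotate $S^2$ about the vertical axis, with $\sigma$ the inversion and $\Phi$ the height. The half-turn about the vertical axis satisfies \eqref{e;moment} but not \eqref{e;action}. A half-turn about a horizontal axis satisfies \eqref{e;action} but not \eqref{e;moment}. Each has only two fixed points, so neither condition can be omitted from Theorem \ref{t;main}.
\end{example}

\section{The main result}\label{s;main}

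We use the following forms of Kirwan's theorem, due to Sjamaar \cite[Theorem 6.5]{Sj} and Knop \cite[Theorems 2.2, 2.7, 4.2 and 5.1]{Kn}. For every $x\in M$ there are a convex polyhedral cone $\Delta_x$ with apex $\Phi_+(x)$ and an open neighbourhood $W$ of $x$ such that $\Phi_+$ restricts to an open map $W\to\Delta_x$. The manifold $M$ is called \emph{convex} if $\Delta(M)$ is convex and $\Phi_+\colon M\to\Delta(M)$ is open with connected fibres. In that case $\Delta(M)$ coincides with $\Delta_x$ near $\Phi_+(x)$. If $M$ is connected and $\Phi$ is proper, then $M$ is convex.

\begin{theorem}\label{t;main}
Assume that $M$ is connected and $\Phi$ is proper. Let $\tau$ be a compatible involution and $L$ a connected component of $M^\tau$.
\begin{enumerate}
\item $\Delta(L)=\Delta(M)\cap\fa=\pi(\Delta(M))$. In particular $\Delta(L)$ is closed, convex and locally polyhedral.
\item The map $\Phi_+\colon M^\tau\to\Delta(L)$ is open.
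\item Let $m$ be any point of $M$ such that $\nu=\Phi(m)$ lies in $\ft_+$ and $\pi(\nu)$ is a vertex of $\Delta(L)$. Then $A\subseteq[U_\nu,U_\nu]\,U_m$.
\end{enumerate}
\end{theorem}

For antisymplectic $\tau$, the first equality in (1) and the case $m\in M^\tau$ of (3) give back \cite[Theorem 3.1]{OS}. The next result extends \cite[Theorem 8.2]{OS} and makes no assumption on $M$ or $\Phi$.

\begin{theorem}\label{t;local}
Let $\tau$ be a compatible involution and $x\in M^\tau$. Then $\pi(\Delta_x)=\Delta_x\cap\fa$, and $\Phi_+$ maps every sufficiently small neighbourhood of $x$ in $M^\tau$ onto a neighbourhood of the apex in this cone.
\end{theorem}

If $M$ is convex, it follows that $\Delta(M^\tau)$ is open in the connected set $\Delta(M)\cap\fa$. Otto \cite[Remark 2.7]{Ot} asked when the real convexity theorem survives without properness, and for convex manifolds this gives an exact criterion.

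\begin{corollary}
Let $M$ be convex and $M^\tau$ nonempty. Then $\Delta(M^\tau)=\Delta(M)\cap\fa$ if and only if $\Delta(M^\tau)$ is closed in $\Delta(M)$.\qed
\end{corollary}

\begin{example}
The second equality in Theorem \ref{t;main}(1) does not follow from the symmetry of $\Delta(M)$ alone. Let $U=\mathbf U(2)$ and $\sigma(u)=juj^{-1}$, where $j$ is the quaternionic structure of $\C^2$. Then $\fa$ is the centre of $\fu$. Let $U$ act on $M=\mathbb P(\C^2\oplus\C^2)$ through the first summand. The map $j\oplus j$ induces a compatible antisymplectic involution without fixed points. The polytope $\Delta(M)$ is the segment from $(0,0)$ to $(1,0)$. It meets $\fa$ in a point but projects onto a segment. By the theorem, no compatible involution of $M$ has a fixed point.
\end{example}

For a torus and its inversion, condition \eqref{e;moment} is needed only at the fixed points of the torus, where it amounts to finitely many equalities.

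\begin{theorem}\label{t;torus}
Let $M$ be a compact connected Hamiltonian manifold for a torus $T$. Let $\tau$ be a continuous involution such that $\tau(tm)=t^{-1}\tau(m)$ for all $t$ and $m$, and such that $\Phi\circ\tau=\Phi$ on $M^T$. Then $\Phi(L)=\Phi(M)$ for every component $L$ of $M^\tau$.
\end{theorem}

The condition on $M^T$ holds whenever $\tau^*[\omega]=-[\omega]$ in $H^2(M;\R)$. Indeed, $\tau$ then reverses the equivariant class of $\omega$ up to an element of $H^2(BT;\R)$, and it acts by $-1$ on $H^2(BT;\R)$. Restricting to $M^T$ gives $\Phi\circ\tau=\Phi+c$ there, and $c=0$ because $\tau^2=\mathrm{id}$.

\section{Normal forms}\label{s;normal}

The involution plays no part in this section. Let $x\in M$, $\beta=\Phi(x)$ and $H=U_x$. Let $\fm$ be the orthogonal complement of $\fh$ in $\fu_\beta$. Let $V$ be the symplectic slice at $x$, a unitary $H$-module with quadratic moment map $\Phi_V\colon V\to\fh$. By the theorem of Guillemin and Sternberg \cite{GS} and Marle \cite{Ma}, there are coordinates $(\xi,\eta,v)\in\fh^\perp\times\fm\times V$ centred at $x$ in which $H$ acts linearly and
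\begin{equation}\label{e;normal}
\Phi(\xi,\eta,v)=\exp(\xi)\bigl(\beta+\eta+\Phi_V(v)\bigr).
\end{equation}
The first lemma is a form of the minimal degeneracy of $f=|\Phi|^2$, due to Kirwan \cite{Ki1}.

\begin{lemma}\label{l;critical}
Suppose that $x$ is a critical point of $f$ but not a local minimum. Then $\beta\in\fh$, and there is an $H$-stable decomposition $V=V^-\oplus V'$ with the following properties.
\begin{enumerate}
\item $V^-\ne0$, and $\beta$ acts invertibly on $V^-$.
\item No point near $x$ is a local minimum of $f$.
\item The point $x$ has a basis of $H$-stable open neighbourhoods $Q$, convex in the coordinates, such that the coordinate $v^-$ is an $H$-homotopy equivalence from $Q\cap\{f<f(x)\}$ to $V^-\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x$ is critical, \eqref{e;normal} shows that $\beta\perp\fm$. So $\beta\in\fh$ and
$$
f=f(x)+|\eta|^2+2\langle\beta,\Phi_V(v)\rangle+|\Phi_V(v)|^2.
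$$
Let $V^-$ be the sum of the eigenspaces of $\beta$ on which $\langle\beta,\Phi_V\rangle$ is negative definite, and $V'$ the sum of the others. Both are $H$-stable because $H$ fixes $\beta$. We have $f\ge f(x)$ where $v^-=0$, and (1) follows.

Write $v=\sqrt s\,\theta+v'$ with $s\ge0$ and $\theta$ a unit vector in $V^-$. Then $\Phi_V(v)=s\Phi_V(\theta)+\Phi_V(v')$, so
$$
\partial f/\partial s=2\langle\beta+\Phi_V(v),\Phi_V(\theta)\rangle .
$$
This is negative for all $\theta$ when $v$ is small, which proves (2).

Let $\eps>0$ be small and define $Q$ by $|v^-|<\eps$ and $|\xi|,|\eta|,|v'|<\delta$. Take $\delta\le\eps$ so small that $f<f(x)$ at the points of $Q$ with $|v^-|=\eps/2$. The set $Q\cap\{f<f(x)\}$ misses $\{v^-=0\}$ and meets each ray in the $V^-$-direction in an interval containing the radius $\eps/2$. Moving along the rays and then shrinking the other coordinates, we obtain an equivariant deformation retraction onto the sphere of radius $\eps/2$ in $V^-$. This proves (3).
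\end{proof}

The second lemma says that the nearby fibres of $\Phi_+$ in a coordinate box do not depend, up to homotopy, on the size of the box. Let $P_\eps=\{|\xi|,|\eta|,|v|<\eps\}$.

\begin{lemma}\label{l;boxes}
For all sufficiently small $\eps\ge\eps'>0$ there is a $\delta>0$ such that, for every subset $D$ of the open $\delta$-ball about $\Phi_+(x)$, the inclusion of $P_{\eps'}\cap\Phi_+^{-1}(D)$ in $P_\eps\cap\Phi_+^{-1}(D)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The vector $\eta+\Phi_V(v)$ lies in $\fu_\beta$, the normal space to $U\beta$ at $\beta$. Hence on a small box
\begin{equation}\label{e;distance}
|\Phi_+-\Phi_+(x)|^2=|\eta|^2+|\Phi_V(v)|^2.
\end{equation}
Let $v\ne0$ and $\Phi_V(v)=0$. Then $iv$ is orthogonal to $\fh v$ and is fixed by $H_v$. By the slice theorem there is a smooth $H$-invariant function $g$ near $Hv$ with $dg_v(iv)\ne0$. The Hamiltonian vector field of $g$ preserves $\Phi_V$, and the derivative of $|\cdot|^2$ along it at $v$ is $\pm2\,dg_v(iv)\ne0$. Rescale these vector fields and patch them by a partition of unity. The result is a vector field $\Xi$ on an open neighbourhood $\Omega$ of $\Phi_V^{-1}(0)\setminus\{0\}$ with $\Xi\,\Phi_V=0$ and $\Xi\,|v|=-1$.

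By compactness we can choose $\delta<\eps'$ so that $\Omega$ contains all $v$ with $\eps'/2\le|v|\le\eps$ and $|\Phi_V(v)|\le\delta$. Now shrink $\xi$ to $0$, keep $\eta$ fixed, and let $v$ flow along $\Xi$ for the time $\max(0,|v|-\eps'/2)$. This deformation preserves $\Phi_+$. By \eqref{e;distance} it is defined on both sets in the statement, and it retracts both onto the same subset, where $\xi=0$ and $|v|\le\eps'/2$.
\end{proof}

\section{Proof of the main theorem}\label{s;proof}

Let $\tau$ be a compatible involution of an arbitrary Hamiltonian $U$-manifold $M$. From now on cohomology means \v Cech cohomology with coefficients in $\F$.

\begin{proposition}\label{p;minimum}
If $x\in M^\tau$ is a local minimum of $f=|\Phi|^2$ on $M^\tau$, then it is a local minimum of $f$ on $M$.
\end{proposition}

\begin{proof}
The function $f$ is $\tau$-invariant, and by hypothesis $\tau$ has no fixed point near $x$ in $M^-=\{f<f(x)\}$.

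Suppose first that $df_x\ne0$. Take a decreasing basis of small $\tau$-stable open neighbourhoods $O_i$ of $x$. In coordinates in which $f$ is affine, small balls about $x$ meet $M^-$ in half-balls. These balls are cofinal with the $O_i$, so $\varinjlim H^*(O_i,O_i\cap M^-)=0$. This contradicts Lemma \ref{l;germ}(1). Thus $x$ is a critical point.

Suppose that it is not a local minimum, and apply Lemma \ref{l;critical}. Let $S\subseteq H$ be the closure of $\exp\R\beta$. Since $\beta\in\fq$, the involution $\sigma$ inverts the torus $S$. Among the characters of $S$ occurring in $V^-$ choose one, $\chi$, for which $|d\chi(\beta)|$ is largest, and let $Z=\ker\chi$. A character that is trivial on $Z$ is a power of $\chi$, so only $\chi^{\pm1}$ can occur in the nonzero space $(V^-)^Z$. Choose $z\in S$ with $\chi(z)=i$ and put $s=z^2$. Then $s^2\in Z$, and $s$ acts by $-1$ on $(V^-)^Z$.

The manifold $M^Z$ is stable under $S$ and $\tau$, and on it $\tau s=s^{-1}\tau=s\tau$. So $s$ and $\tau$ define an action of $\Gamma=(\Z/2)^2$ on $M^Z$. Take a decreasing basis of small open neighbourhoods $X_i$ of $x$ in $M^Z$ that are stable under $S$ and $\tau$, and put $Y_i=X_i\cap M^-$. Then $\Gamma$ acts freely on $Y_0$. Indeed, $\tau$ has no fixed point there by hypothesis. Neither has its conjugate $z\tau z^{-1}=s\tau$. Nor has $s$, because $v^-\ne0$ on $Y_0$.

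The sets $Q^Z$ from Lemma \ref{l;critical}(3) are cofinal with the $X_i$. Therefore
$$
\varinjlim H^*(X_i,Y_i)\cong H^*\bigl((V^-)^Z,(V^-)^Z\setminus\{0\}\bigr).
$$
This is one-dimensional and lies in positive degree, contrary to Lemma \ref{l;germ}(2).
\end{proof}

\begin{proposition}\label{p;shift}
Let $\lambda\in\fa_+$. If $y\in M^\tau$ is a local minimum of $d_\lambda$ on $M^\tau$, then it is a local minimum of $d_\lambda$ on $M$.
\end{proposition}

\begin{proof}
Give $N=M\times U\lambda$ the Hamiltonian structure with moment map $\Phi(m)-\zeta$. The involution $(m,\zeta)\mapsto(\tau(m),-\sigma(\zeta))$ is compatible. Put $f(m,\zeta)=|\Phi(m)-\zeta|^2$, so that $d_\lambda(m)^2=\min_\zeta f(m,\zeta)$, and put $c=d_\lambda(y)^2$. Let $E$ be the set of points of $\{y\}\times U\lambda$ where $f=c$. It is the set of maxima of $\langle\Phi(y),\cdot\rangle$ on $U\lambda$, so it is connected \cite{At2}.

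Write $\Phi(y)=k\Phi_+(y)$ with $k\in K$. Then $(y,k\lambda)$ lies in $E$ and is a local minimum of $f$ on the fixed-point set in $N$. By Proposition \ref{p;minimum} it is a local minimum on $N$. The local minima of $f$ form a closed subset of $N$, by Lemma \ref{l;critical}(2), and they meet $f^{-1}(c)$ in a relatively open set. Hence every point of $E$ is a local minimum. On the rest of $\{y\}\times U\lambda$ we have $f>c$. Since $U\lambda$ is compact, $f\ge c$ on $O\times U\lambda$ for some neighbourhood $O$ of $y$.
\end{proof}

\begin{lemma}\label{l;nearest}
Let $W\subseteq M$ be open, and suppose that $\Phi_+$ is an open map from $W$ to a convex set $\Delta$. Let $\nu\in\Delta\cap\ft_+$ and $\lambda=\pi(\nu)$. If $y\in W\cap M^\tau$ is a local minimum of $d_\lambda$ on $M^\tau$, then $\Phi_+(y)=\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{l;elementary}, $\lambda$ and $\mu=\Phi_+(y)$ lie in $\fa_+$. By Proposition \ref{p;shift} and openness, $\mu$ is a local minimum on $\Delta$ of the distance to $\lambda$. Convexity gives $\langle\nu-\mu,\lambda-\mu\rangle\le0$. Since $\nu-\lambda\perp\fa$, the left side equals $|\lambda-\mu|^2$.
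\end{proof}

For the local theorem we must prevent a minimum from escaping to the boundary of a small neighbourhood. The next lemma does this.

\begin{lemma}\label{l;image}
Every $x\in M^\tau$ has an open neighbourhood $O$ in $M$ with the following property. For each compact neighbourhood $B$ of $x$ there is a $\delta>0$ such that $\Phi_+(B\cap M^\tau)$ contains all points of $\Phi_+(O\cap M^\tau)$ at distance less than $\delta$ from $\Phi_+(x)$.
\end{lemma}

\begin{proof}
Let $n=\dim M$. Choose $\tau$-stable open neighbourhoods $O_i$ of $x$ and small boxes $P_i$, shrinking to $x$, with $O_0\supseteq P_0\supseteq O_1\supseteq P_1\supseteq\cdots$. Put $O=O_{n+2}$. Given $B$, choose $j$ with $O_j\subseteq B$. Choose $\delta$ so that Lemma \ref{l;boxes} applies to the pairs $(P_i,P_{i+j})$ for $0\le i\le n+1$.

Let $y\in O\cap M^\tau$, and suppose that $\mu=\Phi_+(y)$ is at distance less than $\delta$ from $\Phi_+(x)$. For small $\eps>0$ consider the $\tau$-stable open sets
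$$
\Omega=\{d_\mu<\eps\},\qquad X_i=O_i\cap\Omega,\qquad Y_i=O_{i+j}\cap\Omega.
$$
For $i\le n+1$ the inclusion of $(X_{i+1},Y_{i+1})$ in $(X_i,Y_i)$ factors through the pair $(P_i\cap\Omega,P_{i+j}\cap\Omega)$, whose cohomology vanishes. Since $X_{n+2}$ contains the fixed point $y$, Lemma \ref{l;chain} gives a fixed point in $Y_0\subseteq B\cap\Omega$. Let $\eps\to0$ and use the compactness of $B\cap M^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t;local}]
Put $\lambda_0=\Phi_+(x)$. Shrink the set $O$ of Lemma \ref{l;image} so that $\Phi_+\colon O\to\Delta_x$ is open. Let $B\subseteq O$ be a compact neighbourhood of $x$. Then $E=\Phi_+(B\cap M^\tau)$ is a compact subset of $\Delta_x\cap\fa$ containing $\lambda_0$. Take $\delta$ as in the lemma, and so small that the $\delta$-ball about $\lambda_0$ in $\Delta_x$ lies in $\ft_+$.

Let $\nu\in\Delta_x$ with $|\nu-\lambda_0|<\delta/2$, and put $\lambda=\pi(\nu)$. Choose $y\in B\cap M^\tau$ such that $\Phi_+(y)$ is a point of $E$ nearest to $\lambda$. Then $|\Phi_+(y)-\lambda_0|\le2|\lambda-\lambda_0|<\delta$. By Lemma \ref{l;image}, $\Phi_+$ maps a whole neighbourhood of $y$ in $M^\tau$ into $E$. So $y$ is a local minimum of $d_\lambda$ on $M^\tau$, and Lemma \ref{l;nearest} gives $\pi(\nu)\in E$.

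By homogeneity $\pi(\Delta_x)=\Delta_x\cap\fa$. Taking $\nu\in\fa$ shows that $E$ is a neighbourhood of the apex in this cone. Since $B$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t;main}]
We have $\Delta(L)\subseteq\Delta(M)\cap\fa\subseteq\pi(\Delta(M))$. Conversely, let $\lambda\in\pi(\Delta(M))$ and $x\in L$. The set $Y=M^\tau\cap\{d_\lambda\le d_\lambda(x)\}$ is compact. Let $Y'$ be an open and closed subset of $Y$ containing $x$. A minimum of $d_\lambda$ on $Y'$ is a local minimum on $M^\tau$, so $Y'$ meets $\Phi_+^{-1}(\lambda)$ by Lemma \ref{l;nearest} with $W=M$. The sets $Y'$ are closed under finite intersections, and their total intersection is the component of $x$ in $Y$. By compactness this component meets $\Phi_+^{-1}(\lambda)$. It is contained in $L$, so $\lambda\in\Phi_+(L)=\Delta(L)$. This proves (1).

Part (2) follows from (1) and Theorem \ref{t;local}, because $\Delta(M)$ coincides with $\Delta_x$ near $\Phi_+(x)$.

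For (3), let $\fz$ be the orthogonal complement of $[\fu_\nu,\fu_\nu]+\fu_m$ in $\fu_\nu$. It is central in $\fu_\nu$, so $\nu+\eta\in\ft_+$ for small $\eta\in\fz$. By \eqref{e;normal} these points lie in $\Delta(M)$. Then (1) gives $\pi(\nu)\pm\pi(\eta)\in\Delta(L)$, and $\pi(\eta)=0$ since $\pi(\nu)$ is a vertex. Thus $\fa\perp\fz$. As $\fa\subseteq\fu_\nu$, we conclude that $\fa\subseteq[\fu_\nu,\fu_\nu]+\fu_m$.
\end{proof}

\section{The abelian case}\label{s;abelian}

In Theorem \ref{t;torus} the sublevel sets of $\Phi$ are not $\tau$-stable, and the local argument no longer applies. We first show that the Morse decomposition of the cochains of $M$ can still be made equivariant.

Let $\cD$ be the derived category of $\F[\Z/2]$-modules. A morphism in $\cD$ is an isomorphism if it induces one on cohomology. The singular cochain complex $\cC(X)$ of a space with an involution is an object of $\cD$. We write $\Sigma^d$ for the shift that raises degrees by $d$. For a bounded below complex $\mathcal E$ put
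$$
\hat H(\mathcal E)=H^*(\Z/2;\mathcal E)[w^{-1}],
$$
where $w$ generates $H^1(\Z/2;\F)$. If $X$ is a compact manifold with a continuous involution $\tau$, the localization theorem gives $\hat H(\cC(X))=H^*(X^\tau)[w,w^{-1}]$. In particular every open and closed subset $L$ of $X^\tau$ defines an element $1_L$ of this ring.

Let $S$ be a circle and $N$ a compact Hamiltonian $S$-manifold, possibly disconnected, with moment map $h$. The letter $F$ will run over the components of $N^S$, and $d_F$ is the Morse index of $h$ along $F$. For large $n$ the subgroup $S[2^n]$ of order $2^n$ has the same fixed points as $S$. The inequalities of Smith and Morse therefore show that $h$ is a perfect Morse--Bott function over $\F$, as in \cite{Fr}. Filter $H^*(N)$ by letting the $c$-th term consist of the classes that vanish on $\{h<c\}$. The Thom isomorphism identifies the $c$-th graded piece with $\bigoplus_{h(F)=c}H^{*-d_F}(F)$. Direct sums indexed by $F$ are filtered by the conditions $h(F)\ge c$.

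\begin{proposition}\label{p;split}
Let $\tau$ be a continuous involution of $N$ that inverts the action and satisfies $h\circ\tau=h$ on $N^S$. Then $d_{\tau F}=d_F$ for all $F$, and there is an isomorphism
$$
\psi\colon\bigoplus_F\Sigma^{d_F}\cC(F)\longrightarrow\cC(N)
$$
in $\cD$ with the following properties.
\begin{enumerate}
\item On cohomology $\psi$ is filtered, and it induces the Thom isomorphism on the graded pieces.
\item For every open and closed $L\subseteq N^\tau$, the map $\hat H(\psi)$ sends $\sum_{d_F=0}1_{L\cap F}$ to $1_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the least $n$ with $N^{S[2^n]}=N^S$. If $n=0$, take the identity. Otherwise let $G=S[2]=\{1,g\}$. The inductive hypothesis applies to the $S/G$-manifold $N'=N^G$, and gives indices $d'_F$ and an isomorphism $\psi'$. The number $k_F=d_F-d'_F$ is the rank of the part of the negative normal bundle of $F$ on which $g=-1$. The $G$-equivariant mod $2$ Euler class of this part is a monic polynomial $e_F$ of degree $k_F$ in $H^*_G(F)=H^*(F)[t]$.

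Since $G$ commutes with $\tau$, the involution acts on the Borel construction $N_G=EG\times^GN$ through its second factor. Restriction to $BG\times N'$, the K\"unneth isomorphism and the inverse of $\psi'$ compose to a morphism
$$
\alpha\colon\cC(N_G)\longrightarrow\bigoplus_F\Sigma^{d'_F}\cC(F)\otimes\F[t]
$$
in $\cD$. Consider the relative $G$-equivariant cohomology of the sublevel sets of $h$ across a critical level. Under the Thom isomorphisms, restriction from $N$ to $N'$ acts on it as multiplication by $e_F$ on each $H^*(F)[t]$, which is injective. Since $h$ is perfect on $N'$, it is therefore $G$-equivariantly perfect on $N$. So on cohomology $\alpha$ is filtered, and on the graded pieces it is multiplication by the $e_F$.

It follows that the graded module associated with the image of $\alpha$ is $\bigoplus_Fe_FH^*(F)[t]$. Both this image and the filtration of the target are $\tau$-stable. Comparing lowest degrees gives $k_{\tau F}=k_F$, and so $d_{\tau F}=d_F$.

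We may therefore discard, $\tau$-equivariantly, the powers $t^i$ with $i<k_F$ in the summand of $F$. This turns $\alpha$ into a morphism
$$
\bar\alpha\colon\cC(N_G)\longrightarrow\bigoplus_F\Sigma^{d'_F}\cC(F)\otimes t^{k_F}\F[t].
$$
On the graded pieces it sends $yt^i$, for $y\in H^*(F)$, to $yt^{i+k_F}$ plus terms of lower degree in $t$, and it sends $y$ to $yt^{k_F}$. Hence $\bar\alpha$ is an isomorphism in $\cD$, and its inverse is filtered on cohomology. Define $\psi$ to be the inclusion of the coefficients of $t^{k_F}$, followed by $\bar\alpha^{-1}$, followed by restriction to a fibre $N\subseteq N_G$. Then (1) holds, and so $\psi$ is an isomorphism.

To prove (2), assume first that $L$ is $G$-stable. Choose $z\in S$ with $z^2=g$. Then $N^{g\tau}=zN^\tau$ and $N^\tau\cap N^{g\tau}=(N')^\tau$, and the latter set is stable under $z$. By (2) for $N'$, an open and closed subset of $(N')^\tau$ is determined by its intersection with $N^S$. Hence $z(L\cap N')=L\cap N'$. It follows that $Z=L\cup zL$ meets $N^\tau$ in $L$ and $N^{g\tau}$ in $zL$. So $Z$ is open and closed in $N^\tau\cup N^{g\tau}$, and it is stable under $G$ and $\tau$. The localization theorem gives
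$$
\hat H(\cC(N_G))=H^*_{G\times\Z/2}(N^\tau\cup N^{g\tau})[w^{-1}],
$$
so $Z$ defines an element $1_Z$ of this ring. Its restriction to $BG\times N'$ is the pullback of $1_{L\cap N'}$. By (2) for $N'$, its image under $\alpha$ is $\sum_{d'_F=0}1_{L\cap F}\,t^0$. Its image under $\bar\alpha$ is therefore $\sum_{d_F=0}1_{L\cap F}\,t^0$. Its restriction to the fibre is $1_L$. This is (2).

For general $L$, the symmetric difference of $L$ and $gL$ is $G$-stable and misses $N^S$. By the case just treated it is empty, so $L$ is $G$-stable.
\end{proof}

For antisymplectic involutions, part (1) of the next corollary is due to Duistermaat \cite{Du}.

\begin{corollary}\label{c;split}
Let $N$ be a compact Hamiltonian $T$-manifold with an involution $\tau$ as in Theorem \ref{t;torus}.
\begin{enumerate}
\item $\dim H^*(N^\tau)=\dim H^*(N^\tau\cap N^T)<\infty$.
\item If $N$ is connected and $v$ is a vertex of $\Phi(N)$, then every component of $N^\tau$ meets $\Phi^{-1}(v)$ in a nonempty connected set.
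\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $T\ne1$. Choose a circle $S\subseteq T$ with $N^S=N^T$. Applying $\hat H$ to $\psi$ gives (1). For (2), choose $S$ so that $h$ attains its minimum exactly on $F_0=\Phi^{-1}(v)$. This is the only critical component of index $0$ \cite{At2}. The restriction $H^0(N^\tau)\to H^0(F_0^\tau)$ is injective by Proposition \ref{p;split}(2). It is surjective because, by Proposition \ref{p;split}(1), the composite $\cC(F_0)\to\cC(N)\to\cC(F_0)$ is an isomorphism in $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t;torus}]
We use induction on $\dim M$. We may assume that $T$ acts effectively, so that $\Delta=\Phi(M)$ has dimension $r=\dim T$, and that $r>0$. The group $\Gamma=T[2]\cong(\Z/2)^r$ commutes with $\tau$. It preserves $L$, because $L$ contains a $T$-fixed point by Corollary \ref{c;split}(2). We shall compare $L$ with $\Delta$ by mapping both to an order complex.

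\emph{Step 1: the order complex.} Consider the pairs $p=(H,Y_p)$, where $H$ is a subgroup of $\Gamma$ and $Y_p$ is a component of $L^H$. There are finitely many. Put $(H',Y_{p'})\le(H,Y_p)$ if $H'\supseteq H$ and $Y_{p'}\subseteq Y_p$, and call $r-\rank H$ the \emph{height} of $p$. Let $|p|$ be the order complex of the set of elements $\le p$. It is a cone. Let $|p|_k$ be the subcomplex spanned by the elements of height at most $k$; its dimension is at most $k$. For $Y\subseteq L$, let $Y_k$ be the set of points of $Y$ whose stabilizer in $\Gamma$ has rank at least $r-k$.

Each $Y_p$ is a component of $N^\tau$, where $N$ is the component of $M^H$ containing it. So $Y_p$ contains a $T$-fixed point and is $\Gamma$-stable. If $H\ne1$, then $\dim N<\dim M$, and by induction
\begin{equation}\label{e;convex}
\Phi(Y_p)=\Phi(N)\text{ is convex.}
\end{equation}
Corollary \ref{c;split}(1), applied to $M^H$ and to $M^\Gamma$, shows that $(M^H)^\tau$ has the same total Betti number as its $\Gamma$-fixed set. By the Smith inequality the same is true of each component $Y_p$.

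Let $E$ be a face of $\Delta$ and $T_E$ the subtorus perpendicular to it. Then $M_E=\Phi^{-1}(E)$ is a component of $M^{T_E}$. It is $\tau$-stable because it meets $L$. Let $v$ be a vertex of $E$. By Corollary \ref{c;split}(2), every component of $M_E^\tau$ meets $M_v$, and $L\cap M_v$ is connected. So $L\cap M_E$ is connected. Let $p_E$ be the pair formed by $T_E[2]$ and the component of $L^{T_E[2]}$ containing $L\cap M_E$. Its height is $\dim E$. If $E\ne\Delta$, then $E\subseteq\Phi(Y_{p_E})$ by \eqref{e;convex}.

The element $p_\Delta=(1,L)$ is the largest pair. Put $P=|p_\Delta|$. The map $E\mapsto p_E$ preserves order, so it defines a simplicial map $\iota\colon\Delta\to P$ on the barycentric subdivision of $\Delta$.

There is also a $\Gamma$-invariant continuous map $\rho\colon L\to P$ with $\rho(Y_p)\subseteq|p|$ for all $p$. We construct it on $L_k$ by induction on $k$. If $p$ has height $k$, then $Y_p\cap L_{k-1}$ is the union of the $Y_{p'}$ with $p'<p$, and it is already mapped into $|p|$. The map extends over $Y_p/\Gamma$ because the cone $|p|$ is an absolute retract. The sets belonging to distinct pairs of height $k$ meet only inside $L_{k-1}$, so these extensions fit together.

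\emph{Step 2: a fundamental class.} For $k\ge0$ put
$$
\cA^k(p)=H^k_\Gamma\bigl((Y_p)_k,(Y_p)_{k-1}\bigr),\qquad\cB^k(p)=H^k\bigl(|p|_k,|p|_{k-1}\bigr).
$$
These are complexes under the connecting maps $\delta$, and $\rho^*\colon\cB(p)\to\cA(p)$ is a chain map. Everything commutes with restriction to smaller $p$, which we omit from the notation. Augment $\cA(p)$ by $\cA^{-1}(p)=H^0_\Gamma(Y_p)=\F$. By Step 1 and Lemma \ref{l;exact}, the augmented complex is exact.

For a face $E$ of dimension $k$, let $[E]$ be the linear form on $\cB^k(p_E)$ given by pulling back along $\iota$ and evaluating on $(E,\partial E)$. For $k\ge1$ we have $[E]\circ\delta=\sum[E']$, where $E'$ runs over the facets of $E$. We claim that there are linear forms $\phi_E$ on $\cA^k(p_E)$ such that
\begin{equation}\label{e;forms}
\phi_E\circ\rho^*=[E],\qquad\phi_E\circ\delta=\sum\phi_{E'}\quad(k\ge1).
\end{equation}
For a vertex, $\cA^0(p_E)=\F$ and we take the identity. Let $k\ge1$. The form $\sum\phi_{E'}$ on $\cA^{k-1}(p_E)$ vanishes on the image of $\delta$, because each face of $E$ of codimension two lies in exactly two facets. (For $k=1$ this says that an edge has two ends.) By exactness the form vanishes on the kernel of $\delta$, so it equals $\phi_E\circ\delta$ for some $\phi_E$. Then $\phi_E\circ\rho^*\circ\delta=\sum[E']=[E]\circ\delta$. The map $\delta\colon\cB^{k-1}(p_E)\to\cB^k(p_E)$ is surjective, because $|p_E|_k=|p_E|$ is contractible and $\dim|p_E|_{k-2}\le k-2$. This proves \eqref{e;forms}.

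\emph{Step 3: the degree.} Suppose that $\lambda\in\Delta\setminus\Phi(L)$. By Step 1, $\lambda$ is an interior point of $\Delta$. Let $b\colon P\to\ft$ be affine on simplices and send each vertex $p$ to a point of $\Phi(Y_p)$. For $p\ne p_\Delta$, the convex set $\Phi(Y_p)$ contains $b(|p|)$ and misses $\lambda$. Straight-line homotopies therefore show that, as maps into $(\ft,\ft\setminus\{\lambda\})$, the map $b\circ\rho$ is homotopic to $\Phi$ on $(L/\Gamma,L_{r-1}/\Gamma)$, and $b\circ\iota$ is homotopic to the inclusion on $(\Delta,\partial\Delta)$. Let $o$ generate $H^r(\ft,\ft\setminus\{\lambda\})$. Then
$$
\phi_\Delta(\Phi^*o)=\phi_\Delta(\rho^*b^*o)=[\Delta](b^*o)=1.
$$
But $\Phi^*o=0$, because $\Phi(L)$ misses $\lambda$. This contradiction completes the proof.
\end{proof}

\section{Applications}\label{s;applications}

\subsection*{Inequalities and vertices}

Restricting all the inequalities of $\Delta(M)$ to $\fa$ gives a very redundant description of $\Delta(M^\tau)$, as observed in \cite[\S9]{OS}. By Theorem \ref{t;main}(1), each $\beta\in\fa$ has the same supremum on $\Delta(L)$ as on $\Delta(M)$. This shows which inequalities suffice.

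\begin{corollary}
In the situation of Theorem \ref{t;main}, $\Delta(L)$ is cut out in $\fa$ by those linear inequalities valid on $\Delta(M)$ whose normal vectors lie in $\fa$. If $M$ is compact, $\Delta(L)$ is the convex hull of the projections of the vertices of $\Delta(M)$.\qed
\end{corollary}

\subsection*{Coadjoint orbits and subgroups}

Let $\tilde U$ be a closed connected $\sigma$-stable subgroup of $U$, and mark the corresponding objects with a tilde. Let $\pr\colon\fu\to\tilde\fu$ be the orthogonal projection. Every solution of the complex branching problem yields a solution of the real one, even when the orbit concerned is not stable under $-\sigma$.

\begin{corollary}
Let $\nu\in\ft_+$ and $\tilde\nu\in\tilde\ft_+$. If $\tilde\nu\in\pr(U\nu)$, then $\tilde\pi(\tilde\nu)\in\pr(K\pi(\nu))$.
\end{corollary}

\begin{proof}
The group $\tilde U\times U$ acts on $T^*U=U\times\fu$ with the proper moment map $(u,\zeta)\mapsto(\pr(u\zeta),-\zeta)$. The involution $(u,\zeta)\mapsto(\sigma(u),-\sigma(\zeta))$ is compatible. Apply Theorem \ref{t;main}(1) to $L=K\times\fq$ and the chamber $\tilde\ft_+\times(-\ft_+)$.
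\end{proof}

\subsection*{An unsolved problem}

Theorem \ref{t;torus} does not extend verbatim to the case $K\ne1$. Let the circle rotate $S^2$, let $\sigma$ be the identity, and let $\tau$ be an equivariant involution that exchanges the poles and fixes a parallel other than the equator. Then \eqref{e;moment} holds at the poles, but $\Phi(M^\tau)$ misses $\fq=\{0\}$. So in Theorem \ref{t;main} it is not enough to impose \eqref{e;moment} on $M^T$. One can still ask for an inclusion.

\begin{problem}
Let $M$ be compact and connected. Let $\tau$ be a continuous involution that satisfies \eqref{e;action} everywhere and \eqref{e;moment} on $M^T$, and let $L$ be a component of $M^\tau$. Does the orthogonal projection of $\Phi(L)$ to $\fq$ contain $\Phi(M)\cap\fq$?
\end{problem}

For abelian $U$ the answer is yes, by Theorem \ref{t;torus} applied to the torus $A$. We have not settled the nonabelian case.

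\appendix

\section{Smith theory}\label{s;smith}

Let $\Gamma=(\Z/2)^r$ act continuously on a finite-dimensional compact metrizable space $X$ with $\dim H^*(X)<\infty$, and let $R=H^*(B\Gamma)$. We use two standard facts \cite[Chapter 3]{AP}.

The \emph{Smith inequality} says that $\dim H^*(X^\Gamma)\le\dim H^*(X)$. If equality holds, $H^*_\Gamma(X)$ is a free $R$-module. The \emph{localization theorem} says that, for $w\in H^1(B\Gamma)=\operatorname{Hom}(\Gamma,\F)$, restriction to the set of points whose stabilizer is not contained in $\ker w$ is an isomorphism on $H^*_\Gamma(\cdot)[w^{-1}]$.

If $\Gamma$ acts freely on a manifold $Y$, then $Y/\Gamma$ is a topological manifold, so $H^j_\Gamma(Y)=H^j(Y/\Gamma)=0$ for $j>\dim Y$. The next two lemmas are routine variants of Smith's theorems that follow from this.

\begin{lemma}\label{l;germ}
Let $\Gamma=(\Z/2)^r$ act continuously on a manifold, and let $(X_i,Y_i)$, $i\ge0$, be a decreasing sequence of pairs of $\Gamma$-stable open sets. Suppose that $\Gamma$ acts freely on $Y_0$ and that $\varinjlim H^*(X_i)$ is the cohomology of a point. Put $\mathcal H=\varinjlim H^*(X_i,Y_i)$.
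\begin{enumerate}
\item If $r=1$, then $\mathcal H\ne0$.
\item If $r=2$, then $\mathcal H$ is not a one-dimensional space in a degree $d>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct limits are exact and commute with the cohomology of a finite group, so we may pass to the limit in the Serre spectral sequences of the Borel constructions. This gives $\varinjlim H^*_\Gamma(X_i)=R$. By freeness on $Y_0$, it follows that $\varinjlim H^j_\Gamma(X_i,Y_i)\cong R^j$ for large $j$. If $\mathcal H=0$, the left side vanishes, which proves (1). If $\mathcal H$ is one-dimensional in degree $d$, the left side is $R^{j-d}$. For $r=2$ we have $\dim R^j=j+1$, so $d=0$.
\end{proof}

\begin{lemma}\label{l;chain}
Let $\tau$ be a continuous involution of an $n$-manifold. Let $(X_0,Y_0)\supseteq\dots\supseteq(X_{n+2},Y_{n+2})$ be pairs of $\tau$-stable open sets such that each inclusion induces zero on relative cohomology. If $X_{n+2}$ contains a fixed point, then so does $Y_0$.
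\end{lemma}

\begin{proof}
Let $\Gamma=\Z/2$ and $R=\F[w]$. If $\tau$ acts freely on $Y_0$, then $w^{n+1}\in H^{n+1}_\Gamma(X_0)$ lifts to $H^{n+1}_\Gamma(X_0,Y_0)$. Each inclusion induces zero on the $E_2$-term of the Serre spectral sequence, so it raises the filtration by one. In degree $n+1$ the filtration vanishes after $n+2$ steps. Hence $w^{n+1}=0$ in $H^*_\Gamma(X_{n+2})$, which is impossible if there is a fixed point.
\end{proof}

The last lemma is the exact sequence of Atiyah \cite[Lecture 7]{At1} and Bredon \cite{Br}, in its version for $\Gamma$. We recall the proof, since our spaces need not be locally contractible.

\begin{lemma}\label{l;exact}
Let $X$ be as at the start of this appendix, with $\dim H^*(X^\Gamma)=\dim H^*(X)$. Let $X_k$ be the set of points whose stabilizer has rank at least $r-k$. Then the following sequence is exact:
$$
0\to H^*_\Gamma(X)\to H^*_\Gamma(X_0)\to H^{*+1}_\Gamma(X_1,X_0)\to\dots\to H^{*+r}_\Gamma(X_r,X_{r-1})\to0.
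$$
\end{lemma}

\begin{proof}
By the Smith inequality and Mayer--Vietoris, every union of sets $X^H$ has finite-dimensional cohomology. By excision, $H^*_\Gamma(X_k,X_{k-1})$ is the direct sum, over the subgroups $H$ of rank $r-k$, of the modules
$$
H^*(BH)\otimes H^*_{H'}(X^H,X^H\cap X_{k-1}),
$$
where $\Gamma=H\times H'$. The second factor is finite-dimensional, because $H'$ acts freely on $X^H\setminus X_{k-1}$. So $H^*_\Gamma(X_k,X_{k-1})$ is zero or a finitely generated Cohen--Macaulay $R$-module of dimension $r-k$. Consequently $D_k=H^*_\Gamma(X,X_{k-1})$ is finitely generated of dimension at most $r-k$.

We show by induction that $D_k$ has depth at least $r-k$. This holds for the free module $D_0$. If it holds for $D_k$, then $D_k$ has no nonzero submodule of dimension less than $r-k$, so the map $D_{k+1}\to D_k$ vanishes. Thus
$$
0\to D_k\to H^*_\Gamma(X_k,X_{k-1})\xrightarrow{\ \delta\ }D_{k+1}\to0
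$$
is exact, and $D_{k+1}$ has depth at least $r-k-1$. Splicing these short exact sequences proves the lemma.
\end{proof}

\end{document}
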